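\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Det}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}

\title{On the Gain of Randomization in Non-Adaptive Linear Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much more accurate can a randomized linear sketch be than every deterministic one, when the task is to approximate a linear operator on a convex set? For $m$ non-adaptive measurements the largest possible gain was known to lie between roughly $\sqrt m$ and $m$, and Krieg and Ullrich (2026) single out this gap as an open problem. We close it.
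\begin{enumerate}
\item (Separation) Heavy hitters perturbed by a thin Euclidean ball give a gain of $\Omega(m/\log m)$. The exponent of the gain is therefore $1$.
\item (Optimality) On symmetric convex sets the gain is never more than $\Oh(m/\log m)$. More generally, against deterministic sketches with $r\ge Cm$ rows the largest gain is $\Theta(\max\{1,m/\log r\})$. If the error is measured in a Hilbert space, it is the square root of this.
\item (Rates of Convergence) If the deterministic error on a convex set decays at polynomial rate $\alpha$, then the best possible randomized rate is exactly $\max\{1,\alpha+\frac12\}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A linear sketch replaces an input $x$ by a short vector $Ax$, from which a decoder estimates some quantity of interest. Sketches come with two kinds of guarantees. A deterministic, or ``for all'', sketch is one matrix that works for every input. A randomized, or ``for each'', sketch is a distribution on matrices that works on average for each fixed input. Randomness can help. To estimate all coordinates of $x\in\R^n$ within $\epsilon\|x\|_1$, a randomized sketch needs only $\Oh(\epsilon^{-1}\log n)$ rows~\cite{CCF}, whereas a deterministic one needs $\Omega(\epsilon^{-2})$ when $n\ge\epsilon^{-2}$~\cite{NNW,LNW}. With $m$ rows and $n$ polynomial in $m$, the errors differ by a factor of about $\sqrt m$. Math\'e~\cite{Mathe} found the same factor for approximating the Euclidean ball in $\ell_\infty$; see also~\cite{Heinrich}.

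Information-based complexity asks how large such a factor can be over all linear problems. Krieg, Novak and Ullrich proved that on symmetric convex sets randomization improves the rate of convergence by at most $1$, even if the measurements are chosen adaptively~\cite{KNU1}. They recently extended the bound $\Oh(m)$ on the gain to all convex sets~\cite{KNU2}. For adaptive algorithms the exponent $1$ is attained, by work of Kunsch and Wnuk~\cite{KW1}. That example has super-exponential dimension, and non-adaptive algorithms have constant error on it~\cite{KNW}.

For non-adaptive algorithms, that is, for linear sketches, no example with exponent above $1/2$ has to our knowledge been given. The survey of Krieg and Ullrich~\cite[Section 10.2]{KU} names the gain of randomization for non-adaptive algorithms as the one case in which the answer is still unknown. The closest recent works that we know give sharp non-adaptive bounds for $\ell_p$ balls~\cite{KW2}, and use heavy hitters to separate randomized from deterministic optimization~\cite{Krieg}. In this paper we determine the gain.

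\subsection{Problem Formulation}

Logarithms are binary. We write $B_p^n$ for the unit ball of $\ell_p^n$, and $x_{-k}$ for $x$ with its $k$ entries of largest magnitude set to zero. The Gaussian width of $K\subset\R^n$ is $w(K)=\E\sup_{z\in K}\langle g,z\rangle$, where $g\sim N(0,I_n)$.

\begin{definition}[Linear problem]
A \emph{problem} $(F,T)$ consists of a nonempty convex subset $F$ of a real vector space $X$ and a linear map $T$ from $X$ to a normed space $Y$, with $T(F)$ bounded. It is \emph{symmetric} if $F=-F$.
\end{definition}

\begin{definition}[Sketching errors]
A \emph{sketch with $m$ rows} is a linear map $A:X\to\R^m$ together with an arbitrary decoder $\varphi:\R^m\to Y$. Let
\[
\Det(m)=\inf_{A,\varphi}\,\sup_{x\in F}\|Tx-\varphi(Ax)\|,\qquad
\Ran(m)=\inf_{\text{random }(A,\varphi)}\,\sup_{x\in F}\E\|Tx-\varphi(Ax)\|.
\]
The \emph{deterministic rate} is $\alpha=\sup\{\gamma:\Det(m)=\Oh(m^{-\gamma})\}$. The \emph{randomized rate} $\beta$ is defined in the same way from $\Ran$.
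\end{definition}

As usual, randomized sketches are jointly measurable in their coins and in inputs from any finite-dimensional subspace. If $X$ is normed and $T$ is bounded, one may require the rows to be continuous, and none of our results changes. We use the standard comparison
\begin{equation}\label{eq:kernel}
c(r)\le \Det(r)\le 2c(r),\qquad\text{where}\quad c(r)=\inf_{A:X\to\R^r}\sup\left\{\|Tv\|: v\in\tfrac12(F-F),\ Av=0\right\}.
\end{equation}
Indeed, two inputs with the same sketch get the same answer, and a decoder may output $Tx'$ for any $x'\in F$ consistent with the sketch. For symmetric problems $\frac12(F-F)=F$.

\subsection{Our Results}

\noindent\textbf{The largest gain.} Over symmetric problems, the supremum of $\Det(r)/\Ran(m)$ is $\Theta(\max\{1,m/\log r\})$ for all $r\ge Cm$, where $C$ is an absolute constant. So a gain of order $m/\log m$ persists when the deterministic sketch gets polynomially more rows, and it takes exponentially many rows to remove the gain altogether.

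\medskip
\noindent\textbf{Rates.} The largest value of $\beta-\alpha$ is $1$, and it is attained. Gains above $1/2$, however, occur only for slowly converging problems: as soon as $\beta>1$, we have $\beta-\alpha\le1/2$. This holds for all convex sets. Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Largest value of & Earlier examples & Earlier bound \cite{KNU1,KNU2} & This paper\\
\hline
$\Det(Cm)/\Ran(m)$, symmetric $F$ & $\tilde\Omega(\sqrt m)$ & $\Oh(m)$ & $\Theta(m/\log m)$\\
\hline
$\beta-\alpha$ & $1/2$ & $1$ & $1$\\
\hline
$\beta$, for given $\alpha$ & $\alpha+1/2$ & $\alpha+1$ & $\max\{1,\alpha+1/2\}$\\
\hline
\end{tabular}
\caption{The gain of randomization for non-adaptive algorithms. The notation $\tilde\Omega$ hides logarithmic factors. The last two rows hold both for symmetric and for general convex sets.}\label{tab:results}
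\end{table}

For non-symmetric sets we determine the exponent of the gain but not its logarithmic factor. We make no claims about decoding time.

\section{Our Techniques}

\subsection{Separation}
We start from the deterministic heavy hitters lower bound of Li, Nakos and Woodruff~\cite{LNW}. If $P$ is the projection onto the row space of an $r\times n$ sketch, then $e_i-Pe_i$ lies in the kernel, and for a typical $i$ it still has a spike at $i$. They bound the $\ell_1$ norm of the correction $Pe_i$ by $\Oh(\sqrt r)$, and this is where the factor $\sqrt r$ comes from. The $\ell_2$ norm of the correction is only $\sqrt{r/n}$, a fact that also underlies the impossibility of uniform $\ell_2/\ell_2$ recovery~\cite{CDD}.

We therefore add to the $\ell_1$ ball a Euclidean ball that is just large enough to hold the correction. The deterministic error rises to a constant. \textsc{Count-Sketch} has an $\ell_2$ tail guarantee, so for large $n$ it is almost unaffected.

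\subsection{Optimality}
If $\Det(r)$ is large, one can pick inputs one at a time, each with a large value on a new output functional and zero on the earlier ones. Such triangular systems are classical and are the basis of~\cite{KNU1}. We treat their members as the spikes of a sparse recovery instance, and show that locating $k$ of $n$ spikes takes $\Omega(k\log n)$ rows when $n$ is polynomially larger than $k$.

There are two obstacles. First, for $r=\Oh(m)$ the classical construction gives only $\Oh(m)$ spikes, too few to produce a logarithm. We use the randomized sketch itself to show that $\Oh(m)$ constraints make an input nearly vanish on $m^{5/4}$ functionals. Second, we have no control of the matrix below its diagonal. We superpose instances with geometrically decreasing weights, as in~\cite{DIPW}, and bound the information by the capacity of a Gaussian channel, as in~\cite{PW}. The weights decrease in the order of the triangular system, so every uncontrolled entry belongs to a spike that has already been decoded.

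\subsection{Rates}
A fast randomized rate bounds the covering numbers of $T(F)$. For any fixed weighting of the output coordinates, a halving argument in the style of Milman and Pisier~\cite{MP} then gives about $r$ measurements whose kernel is mapped into an ellipsoid. The squared semi-axes sum to about $r^{-1}\sum_{d\ge r}d^{1-2\beta}$, which converges exactly when $\beta>1$. This controls the average coordinate. A separation argument and a matrix Chernoff bound combine $\Oh(\log r)$ such sketches into one that controls every coordinate.

\section{Formal Statement of Results}

\subsection{The Largest Gain}

\begin{theorem}[Separation]\label{thm:sep}
Let $2\le m\le r$ and $n=r^2$. Let $F=B_1^n+r^{-1/2}B_2^n$ and let $T$ be the identity. For $Y=\ell_\infty^n$,
\[
\Det(r)\ge\tfrac12\qquad\text{and}\qquad \Ran(m)=\Oh\left(\min\left\{1,\tfrac{\log r}{m}\right\}\right).
\]
For $Y=\ell_2^n$ we have $\Det(r)\ge\frac12$ and $\Ran(m)=\Oh(\min\{1,\frac{\log r}{m}\}^{1/2})$.
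\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
There is an absolute constant $C$ such that for every symmetric problem, every $m\ge1$ and every $r\ge Cm$,
\[
\Det(r)\le C\max\left\{1,\tfrac{m}{\log r}\right\}\Ran(m).
\]
If $Y$ is a Hilbert space, the maximum may be replaced by its square root.
\end{theorem}

\subsection{Rates of Convergence}

\begin{theorem}[Upper bound]\label{thm:rates}
Suppose that a problem, not necessarily symmetric, has $\Ran(m)=\Oh(m^{-\gamma})$ for some $\gamma>1$. Then $\Det(r)=\Oh(r^{1/2-\gamma}\log^{2\gamma}r)$. Consequently every problem satisfies $\beta\le\max\{1,\alpha+\frac12\}$.
\end{theorem}

\begin{theorem}[Matching examples]\label{thm:attained}
For every $\alpha\in[0,\infty)$ there is a symmetric problem with deterministic rate $\alpha$ and randomized rate $\max\{1,\alpha+\frac12\}$.
\end{theorem}

\section{Heavy Hitters Plus a Thin Euclidean Ball}

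This section proves Theorems~\ref{thm:sep} and~\ref{thm:attained}.

\begin{fact}[\textsc{Count-Sketch}~\cite{CCF}]\label{fact:cs}
Let $n\ge2$ and $1\le k\le n$. There is a randomized sketch with $\Oh(k\log n)$ rows that, for each $x\in\R^n$, returns with probability at least $1-1/n$ a vector $\hat x$ with $\|x-\hat x\|_\infty\le\|x_{-k}\|_2/\sqrt k$.
\end{fact}

\begin{lemma}\label{lem:balls}
Let $F=a_1B_1^n+a_2B_2^n$ with $n\ge2$.
\begin{enumerate}
\item[(i)] If $n\ge2r$ and $a_2\ge a_1\sqrt{r/n}$, then the kernel of every $r\times n$ matrix contains some $v\in F$ with $\|v\|_\infty\ge a_1/2$.
\item[(ii)] For $1\le k\le n$, some randomized sketch with $\Oh(k\log n)$ rows has expected $\ell_\infty$ error $\Oh(a_1/k+a_2/\sqrt k)$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be the orthogonal projection onto the row space. Since $\tr P\le r$, some $i$ has $\|Pe_i\|_2^2=P_{ii}\le r/n$. Then $v=a_1(e_i-Pe_i)$ lies in the kernel and in $F$, and $v_i=a_1(1-P_{ii})\ge a_1/2$.

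(ii) Write $x=u+u'$ with $\|u\|_1\le a_1$ and $\|u'\|_2\le a_2$. Deleting the $k$ largest entries of $u$ shows that $\|x_{-k}\|_2\le a_1/\sqrt k+a_2$. So Fact~\ref{fact:cs} gives error at most $a_1/k+a_2/\sqrt k$ on success. Clip every estimate to $[-(a_1+a_2),a_1+a_2]$. Failure then adds at most $2(a_1+a_2)/n$ to the expected error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Lemma~\ref{lem:balls}(i) and \eqref{eq:kernel} give $\Det(r)\ge1/2$ in both norms. If $m=\Oh(\log r)$, the output $0$ has error at most $2$, which suffices. Otherwise take $k=\Theta(m/\log r)$ with $k\le r$. Since $r^{-1/2}\le k^{-1/2}$, Lemma~\ref{lem:balls}(ii) gives $\ell_\infty$ error $\Oh(1/k)$.

For $\ell_2$, note that on success $\|x-\hat x\|_\infty\le 2/k$. Set to zero all estimates of magnitude below $4/k$. The error in coordinate $i$ is then at most $\min\{|x_i|,6/k\}\le\min\{|u_i|,6/k\}+|u_i'|$. Hence the $\ell_2$ error is at most $\sqrt{6/k}+r^{-1/2}=\Oh(k^{-1/2})$. Projecting the output onto $2B_2^n\supset F$ makes the contribution of failure at most $4/n$.
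\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attained}]
In both examples $T$ is the identity on $\ell_\infty$. The coordinates are split into blocks of sizes $n_j$, $j\ge2$, and $F$ consists of the vectors whose $j$-th block lies in $a_j(B_1^{n_j}+\rho_jB_2^{n_j})$ for every $j$. By Theorem~\ref{thm:rates}, it suffices to compute the deterministic rate and to bound the randomized rate from below.

\medskip\noindent\textbf{Case $\alpha\le1/2$.} Let $n_j=2^{j^2}$, $\rho_j=(2^j/n_j)^{1/2}$ and $a_j=2^{-\alpha j-\sqrt j}$. Lemma~\ref{lem:balls}(i) on block $j=\lceil\log r\rceil$ gives $\Det(r)\ge a_j/2=r^{-\alpha-o(1)}$.

For the converse, ignore the blocks with $2^j>r$, at error at most $2r^{-\alpha}$, and spend at most $r$ rows on each other block. If $n_j\le r$, read the block. Otherwise take an $r\times n_j$ matrix $A$ with unit columns, pairwise inner products $\Oh(j/\sqrt r)$ and operator norm $\Oh(\sqrt{n_j/r})$. A random $\pm r^{-1/2}$ matrix has these properties with positive probability. The estimate $A^\top Ax$ has $\ell_\infty$ error $\Oh(a_j(j+2^{j/2})/\sqrt r)$, which is $\Oh(r^{-\alpha})$ because $\alpha\le1/2$. We used at most $r\log r$ rows, so the deterministic rate is $\alpha$.

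For the randomized sketch, fix $k$. Ignore the blocks with $j>\log^2k$, for which $a_j\le1/k$. Read the blocks with $n_j\le k$, and apply Lemma~\ref{lem:balls}(ii) to the rest. The latter have $j>\sqrt{\log k}$, so $\rho_j^2=n_j^{-1+1/j}\le k^{-1+o(1)}$. The sum of the expected errors is $k^{-1+o(1)}$, and the number of rows is $\Oh(k\log^6k)$. Hence $\beta\ge1$.

\medskip\noindent\textbf{Case $\alpha>1/2$.} This is essentially the example of~\cite{Mathe}. Let $n_j=2^j$, $\rho_j=1$ and $a_j=2^{-\alpha j}$. Lemma~\ref{lem:balls}(i) and reading the first blocks give $\Det(r)=\Theta(r^{-\alpha})$. For the randomized sketch, read the blocks with $n_j\le k$, apply Lemma~\ref{lem:balls}(ii) when $k<n_j\le k^2$, and ignore the rest. The error is $\Oh(k^{-\alpha-1/2})$ with $\Oh(k\log^2k)$ rows.
\end{proof}

\begin{remark}
Gains close to $1$ occur for classical function classes. Fix $\eta\in(0,1/4]$ and consider $L_\infty$ approximation on the circle, with $F$ the sum of the unit balls of the Besov spaces $B^{1+\eta^2}_{1,\infty}$ and $B^{1-\eta}_{2,\infty}$. In an $L_\infty$-normalized wavelet basis, the level with $n$ coefficients is, up to constants, the set of Lemma~\ref{lem:balls} with $a_1=n^{-\eta^2}$ and $a_2=n^{\eta-1/2}$. Part (i) with $n^{\eta+\eta^2}\approx\sqrt r$ gives $\alpha\le\eta/2$. Reading the levels $n\le k$ and using part (ii) for $k<n\le k^{1/\eta^2}$ gives $\beta\ge1-\eta$.
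\end{remark}

\section{Randomized Lower Bound}

This section proves Theorem~\ref{thm:opt}. Throughout, we fix a randomized sketch $(A,\varphi)$ with $m\ge1$ rows and expected error at most $\epsilon>0$ on $F$. We write $\omega$ for its coins and put $\lambda=1/16$.

\subsection{Toolkit}

\begin{fact}[Low $M^*$ estimate~\cite{PT}]\label{fact:lowM}
For every bounded symmetric convex set $K\subset\R^n$ and every $r\ge1$, there is a subspace $L$ of codimension at most $r$ such that $\|z\|_2=\Oh(w(K)/\sqrt r)$ for all $z\in K\cap L$.
\end{fact}

The next lemma says that a sketch carries $\Oh(m)$ bits per scale, even though its entries are real numbers.

\begin{lemma}\label{lem:info}
Suppose that $0\in F$, and let $x_1,\dots,x_n\in F$ satisfy $\|Tx_j\|\le1$. Write $x(z)=\sum_jz_jx_j$. Let $h\ge\log n+10$, and let $t_1,\dots,t_h$ be independent, finitely valued random vectors in $\{z\in\R^n:z\ge0,\ \|z\|_1\le1\}$. Then there are random elements $W_1,\dots,W_h$ of $Y$ such that $\sum_\ell I(t_\ell;W_\ell)\le C_0mh$, for an absolute constant $C_0\ge1$, and for each $\ell$, with probability at least $0.9$,
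\begin{equation}\label{eq:W}
\Big\|W_\ell-\sum_{i\ge\ell}\lambda^{i-\ell}\,Tx(t_i)\Big\|\le40\epsilon+2^{1-h}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(\lambda/2)^h/(2n)$ and $\tau=\theta/(10\sqrt n)$. Independently of everything else, draw $\xi\in\R^n$ with independent $N(\theta,\tau^2)$ entries. Define
\[
z_\ell=\frac12\sum_{i\ge\ell}\lambda^{i-\ell}t_i+\lambda^{1-\ell}\xi,\qquad W_\ell=2\varphi(Ax(z_\ell)).
\]
By Chebyshev's inequality, $\xi\in[0,2\theta]^n$ with probability at least $0.99$. In that case $\|\lambda^{1-\ell}\xi\|_1\le2^{-h}$, $z_\ell\ge0$ and $\|z_\ell\|_1\le1$, so $x(z_\ell)\in F$. By Markov's inequality the sketch then errs by at most $20\epsilon$ with probability at least $0.95$. This gives \eqref{eq:W}.

Since $z_{\ell+1}=(z_\ell-t_\ell/2)/\lambda$, the element $W_\ell$ is a function of $\omega$, $Ax(z_1)$ and $t_1,\dots,t_{\ell-1}$. By independence and the chain rule,
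\[
\sum_\ell I(t_\ell;W_\ell)\le\sum_\ell I(t_\ell;Ax(z_1)\mid\omega,t_1,\dots,t_{\ell-1})=I(t_1,\dots,t_h;Ax(z_1)\mid\omega).
\]
For fixed $\omega$, the map $z\mapsto Ax(z)$ is a matrix with at most $m$ rows, which we may orthonormalize without changing the information. Up to a known shift, we then observe a signal of norm at most $1$ plus independent $N(0,\tau^2)$ noise in each of at most $m$ coordinates. The information is at most $\frac m2\log(1+\tau^{-2})=\Oh(mh)$.
\end{proof}

\begin{lemma}[Local covering]\label{lem:cover}
Let $F$ be convex, not necessarily symmetric. Let $p\in T(F)$ and $\rho\ge400\epsilon$. The points of $T(F)$ within distance $\rho$ of $p$ can be covered by $2^{\Oh(m)}$ balls of radius $\rho/2$ centered in $T(F)$.
\end{lemma}

\begin{proof}
Translate $F$ and rescale the norm so that $0\in F$, $p=0$ and $\rho=1$. Let $Tx_1,\dots,Tx_n$ be such points at pairwise distances above $1/2$. Apply Lemma~\ref{lem:info} with each $t_\ell$ a uniformly random standard basis vector. When \eqref{eq:W} holds,
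$\|W_\ell-Tx(t_\ell)\|\le\frac1{15}+\frac1{10}+2^{-9}<\frac14$, so the nearest point identifies $t_\ell$. Fano's inequality gives $0.9\log n-1\le C_0m$. A maximal separated set is the required set of centers.
\end{proof}

\begin{lemma}\label{lem:section}
Let $F$ be symmetric and let $Q:Y\to\ell_2^n$ be linear with norm at most $1$. There is a linear map $G:X\to\R^{\Oh(m)}$ such that $\|QTx\|_2\le\epsilon\sqrt{n/m}$ for all $x\in F$ with $Gx=0$.
\end{lemma}

\begin{proof}
Let $K=QT(F)$, $\rho=\epsilon\sqrt{n/m}$ and $K_\rho=K\cap\rho B_2^n$. The sketch $(A,Q\varphi)$ has error at most $\epsilon$ for the problem $(F,QT)$. Iterating Lemma~\ref{lem:cover} covers $K_\rho$ by $2^{\Oh(mi)}$ balls of radius $2^{-i}\rho$, for every $i$ up to the first one with $2^{-i}\rho<400\epsilon$. Chain along these covers, and bound the last step by the width of a ball of radius $400\epsilon$. This gives
\[
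w(K_\rho)=\Oh\Big(\sum_{i\ge1}2^{-i}\rho\sqrt{mi}+\epsilon\sqrt n\Big)=\Oh(\rho\sqrt m).
\]
By Fact~\ref{fact:lowM}, some subspace $L$ of codimension $\Oh(m)$ has $K_\rho\cap L\subset\frac\rho2B_2^n$. Then $K\cap L\subset\rho B_2^n$, since a longer vector could be scaled down to length $\rho$ inside $K\cap L$. Let the rows of $G$ express the condition $QTx\in L$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Put $q=\infty$ in general and $q=2$ for the Hilbert space claim. By \eqref{eq:kernel} we may assume $c(r)>0$, and we rescale the norm so that $c(r)=2$. Then $\Det(r)\le4$. Let
\[
n=\max\{r,\lceil m^{5/4}\rceil\},\qquad k=\lceil 21C_0m/\log n\rceil .
\]
As $k=\Oh(\max\{1,m/\log r\})$, it suffices to derive a contradiction from $\epsilon=10^{-4}k^{-(1-1/q)}$. By taking $C$ large we may assume that $n$ exceeds any given constant, and that $m$ does too whenever $n>r$.

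\medskip\noindent\textbf{A Nearly Triangular System.} We construct $x_1,\dots,x_n\in F$ and $y_1,\dots,y_n\in Y^*$ such that $\|(y_i(z))_i\|_q\le\|z\|$ for all $z\in Y$, and
\begin{equation}\label{eq:tri}
\|Tx_j\|=1,\qquad y_j(Tx_j)\ge\tfrac12,\qquad\sum_{i<j}y_i(Tx_j)^2\le10^{-6}.
\end{equation}
Given $y_1,\dots,y_{j-1}$, we first find at most $r$ linear constraints on $x\in F$ that force the last inequality. If $n=r$, we impose $y_i(Tx)=0$ for all $i<j$. Otherwise $n=\lceil m^{5/4}\rceil$ and we use Lemma~\ref{lem:section}.
\begin{itemize}
\item For $q=\infty$, take $Q=n^{-1/2}(y_i)_{i<j}$. The sum is at most $\epsilon^2n^2/m=\Oh(m^{-1/2}\log^2m)$.
\item For $q=2$, take $Q=(y_i)_{i<j}$. The sum is at most $\epsilon^2n/m=\Oh(m^{-3/4}\log m)$.
\end{itemize}
Both bounds are below $10^{-6}$ because $m$ is large. Since $c(r)=2$, some $x\in F$ obeys the constraints and has $\|Tx\|\ge1$. Scale it down to obtain $x_j$. For $q=\infty$, let $y_j$ be a norming functional of $Tx_j$. For $q=2$, let $y_j$ be the normalized component of $Tx_j$ orthogonal to $y_1,\dots,y_{j-1}$. In that case the $y_i$ are orthonormal and $y_j(Tx_j)^2\ge1-10^{-6}$.

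\medskip\noindent\textbf{Hard Distribution.} Let $h=\lceil\log(2n)\rceil+10$ and $s=\lfloor n/(hk)\rfloor$. Since $m\le n^{0.8}$, we have $s\ge n^{0.1}$. Split the first $hks$ indices into $h$ consecutive blocks, each made of $k$ consecutive groups of size $s$. Let $\ell(j)$ denote the block of index $j$. Independently in each group, choose one index $j$ uniformly and give it a uniform sign $\zeta_j$. Set $\zeta_j=0$ for all other indices.

Apply Lemma~\ref{lem:info} to the $2n$ points $\pm x_j$, with $t_\ell$ the coefficient vector of $\frac1k\sum_{\ell(j)=\ell}\zeta_jx_j$. Each $t_\ell$ has entropy $k\log(2s)$.

\medskip\noindent\textbf{Decoding.} Fix $\ell$. For $i$ in block $\ell$, define $\nu_i$ and $\mu_i$ by
\[
\nu_i=\sum_{j>i}\lambda^{\ell(j)-\ell}\zeta_j\,y_i(Tx_j),\qquad
k\,y_i(W_\ell)=\sum_{j<i,\ \ell(j)=\ell}\zeta_j\,y_i(Tx_j)+\zeta_i\,y_i(Tx_i)+\nu_i+\mu_i .
\]
Call $i$ \emph{bad} if $|\nu_i|\ge1/8$ or $|\mu_i|\ge1/8$. If $i$ is not bad, then $\zeta_i$ can be computed from $W_\ell$ and the earlier $\zeta_j$ of the block: subtract the first sum, divide by $y_i(Tx_i)\ge1/2$, and round.

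The $\zeta_j$ are centered and uncorrelated, and $\sum\zeta_j^2=k$ on each block. So \eqref{eq:tri} gives $\E\sum_i\nu_i^2\le2\cdot10^{-6}k$. By Markov's inequality, with probability at least $0.9$ at most $0.002k$ indices have $|\nu_i|\ge1/8$.

Next, $2^{1-h}\le10^{-3}/k$. So \eqref{eq:W}, which holds with probability at least $0.9$, implies $\|\mu\|_q\le0.005k^{1/q}$. Then no index has $|\mu_i|\ge1/8$ if $q=\infty$, and at most $0.002k$ do if $q=2$.

\medskip\noindent\textbf{Bounding the Information.} With probability at least $0.8$, at most $0.01k$ groups of block $\ell$ contain a bad index. Guess these groups and their contents, and decode all other indices in increasing order. This produces a list that depends only on $W_\ell$, has size at most $2^k(2s)^{0.01k}$, and contains $t_\ell$ with probability at least $0.8$. By Fano's inequality for lists,
\[
I(t_\ell;W_\ell)\ge k\log(2s)-\big(1+k+0.01k\log(2s)+0.2k\log(2s)\big)\ge0.05\,k\log n>C_0m .
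\]
This holds for every $\ell$, which contradicts Lemma~\ref{lem:info}.
\end{proof}

\section{Derandomization at Fast Rates}

This section proves Theorem~\ref{thm:rates}. Constants may now depend on $\gamma$. For a positive semidefinite matrix $\Sigma$, let $\mathcal E(\Sigma)=\{z:zz^\top\preceq\Sigma\}$, which is the ellipsoid $\Sigma^{1/2}B_2^n$.

\subsection{Toolkit}

\begin{fact}[$\ell$-position; Figiel, Tomczak-Jaegermann and Pisier, see {\cite[Chapters 2--3]{Pisier}}]\label{fact:ell}
For every symmetric convex body $K\subset\R^d$ there is a positive definite matrix $U$ with $\E\|Ug\|_K\le1/2$ and $w(U^{-1}K)=\Oh(d\log(2d))$. Here $\|\cdot\|_K$ is the norm with unit ball $K$.
\end{fact}

\begin{fact}[Matrix Chernoff bound~\cite{Tropp}]\label{fact:chernoff}
Let $H$ be a random symmetric $d\times d$ matrix with $0\preceq H\preceq I$ and $\E H\succeq I/2$. With positive probability, the average of $\Oh(\log(2d))$ independent copies of $H$ is $\succeq I/4$.
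\end{fact}

\begin{lemma}\label{lem:ellipsoid}
Let $\gamma>1$. Let $K\subset\R^n$ be compact, convex and symmetric, and suppose that for every $d\ge1$ it can be covered by $2^d$ Euclidean balls of radius $d^{-\gamma}$. For every $r\ge2$ there are a subspace $L$ of codimension $\Oh(r\log r)$, a subspace $V$ of dimension $r^{\Oh(1)}$, and $\Sigma\succ0$ such that
\begin{equation}\label{eq:triple}
K\cap L\subset\mathcal E(\Sigma),\qquad K\subset V+\mathcal E(\Sigma),
\end{equation}
and $\tr\Sigma=\Oh(r^{1-2\gamma}\log^2r)$. The constants do not depend on $n$.
\end{lemma}

\begin{proof}
\textbf{Halving.} We claim that every subspace $E$ of dimension at most $2d$ has a subspace $E'$ of dimension at most $d$ such that the orthogonal projection of $K$ onto $E\ominus E'$ has width $\Oh(d^{1/2-\gamma}\log(2d))$.

Let $K_0$ be the projection of $K$ onto $E$. If its span has dimension at most $d$, take that span as $E'$. Otherwise apply Fact~\ref{fact:ell} in the span. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $U$, and let $E'$ be spanned by the top $d$ eigenvectors. By Markov's inequality $Ug\in K_0$ with probability at least $1/2$. So some ball of radius $d^{-\gamma}$ contains $Ug$ with probability at least $2^{-d-1}\ge4^{-d}$. The projection of $Ug$ onto $E'$ has density at most $(\sqrt{2\pi}\sigma_d)^{-d}$, and the projection of the ball has volume at most $(\sqrt{2\pi e/d}\,d^{-\gamma})^d$. Hence $\sigma_d\le4\sqrt e\,d^{-\gamma-1/2}$. The projection of $K_0$ onto $E\ominus E'$ is the image of $U^{-1}K_0$ under a linear map of norm at most $\sigma_d$. Its width is therefore at most $\sigma_d\,w(U^{-1}K_0)$, which proves the claim.

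\medskip\noindent\textbf{The Ellipsoid.} Let $d_j=2^jr$. Apply the claim repeatedly, starting from $\R^n$. We obtain an orthogonal decomposition $\R^n=E_{-1}\oplus E_0\oplus E_1\oplus\cdots$ with $\dim(E_{-1}\oplus\dots\oplus E_{j-1})\le d_j$ for $j\ge0$. The projections $\Pi_j$ onto $E_j$ satisfy
\[
w(\Pi_jK)\le w_j=\Oh(d_j^{1/2-\gamma}\log d_j)\qquad(j\ge0).
\]
Let $J=\lceil C_\gamma\log r\rceil$ for a large constant $C_\gamma$, and let $V=E_{-1}\oplus\dots\oplus E_{J-1}$. Define $L$ by $\Pi_{-1}z=0$ together with, for each $0\le j<J$, the $r$ constraints on $\Pi_jz$ given by Fact~\ref{fact:lowM} for $\Pi_jK$.

For $0\le j<J$ and $z\in K\cap L$ we have $\|\Pi_jz\|_2\le\rho_j=\Oh(w_j/\sqrt r)$. For $j\ge J$ and every $z\in K$ we have $\|\Pi_jz\|_2\le\rho_j=\Oh(w_j)$, because the radius of a symmetric set is at most a constant times its width. Since $\sum_{j\ge0}\frac1{2(j+1)^2}\le1$, the matrix $\Sigma=\sum_{j\ge0}2(j+1)^2\rho_j^2\,\Pi_j$ satisfies \eqref{eq:triple}. Its trace is at most a constant times
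\[
\frac1r\sum_{0\le j<J}(j+1)^2d_j^{2-2\gamma}\log^2d_j+\sum_{j\ge J}(j+1)^2d_j^{2-2\gamma}\log^2d_j .
\]
As $\gamma>1$, the first term is $\Oh(r^{1-2\gamma}\log^2r)$, and so is the second when $C_\gamma$ is large. Adding a small multiple of $I$ makes $\Sigma$ positive definite.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
\textbf{Reduction to $\ell_\infty^n$.} At radius $2^{-i}\operatorname{diam}T(F)$, Lemma~\ref{lem:cover} applies with $m=\Oh(2^{i/\gamma})$. Multiplying these covers shows that $T(F)$ is covered by $2^{\Oh(\rho^{-1/\gamma})}$ balls of radius $\rho$. The same then holds for the symmetric set $K_Y=\frac12T(F-F)$. After rescaling the norm, $K_Y$ is covered by $2^d$ balls of radius $d^{-\gamma}$ for every $d\ge1$.

Fix $r\ge2$, and let $\delta^2=\Oh(r^{1-2\gamma}\log^2r)$ be the trace bound of Lemma~\ref{lem:ellipsoid}. The norming functionals of a finite $\delta$-net of $K_Y$ define a map $Q:Y\to\ell_\infty^n$ of norm at most $1$ with $\|z\|\le\|Qz\|_\infty+2\delta$ on $K_Y$. Let $K$ be the closure of $QK_Y$. We shall find a subspace of codimension $\Oh(r\log^2r)$ on which every point of $K$ has $\ell_\infty$ norm $\Oh(\delta)$. By \eqref{eq:kernel} this gives $\Det(\Oh(r\log^2r))=\Oh(r^{1/2-\gamma}\log r)$, which is the stated bound.

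\medskip\noindent\textbf{Averaging over Coordinates.} Call $(L,V,\Sigma)$ \emph{admissible} if $\Sigma\succ0$, the inclusions \eqref{eq:triple} hold, and $L$ and $V$ obey the dimension bounds of Lemma~\ref{lem:ellipsoid}. Let $\pi$ be a probability vector on $[n]$ with positive entries. The map $\diag(\sqrt\pi):\ell_\infty^n\to\ell_2^n$ has norm $1$. Apply Lemma~\ref{lem:ellipsoid} to $\diag(\sqrt\pi)K$ and pull the result back. This gives an admissible triple with $\sum_i\pi_i\Sigma_{ii}\le\delta^2$.

It follows that some finitely supported distribution on admissible triples has a mean $\bar\Sigma=\E\Sigma$ with $\bar\Sigma_{ii}<2\delta^2$ for all $i$. Otherwise the convex hull of the admissible diagonals would be disjoint from $(-\infty,2\delta^2)^n$. Separating the two sets would give a probability vector $\pi'$ with $\sum_i\pi'_i\Sigma_{ii}\ge2\delta^2$ for all admissible triples, and $\pi_i=\frac23\pi_i'+\frac1{3n}$ would contradict the previous paragraph.

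Change coordinates so that $\bar\Sigma=I$, and write $|\cdot|$ for the Euclidean norm in the new coordinates. For a random triple let $H=(I+\Sigma)^{-1}$. Then $0\preceq H\preceq I$, and $\E H\succeq I/2$ by operator convexity of the inverse. Moreover $z^\top Hz\le1$ for all $z\in\mathcal E(\Sigma)$.

\medskip\noindent\textbf{Reducing the Dimension.} We have no useful bound on $n$, so we cannot yet apply Fact~\ref{fact:chernoff}. Write
\[
\min_{v\in V}(z-v)^\top H(z-v)=z^\top(H-B)z,
\]
where $0\preceq B\preceq H$ and $B$ has rank at most $\dim V$. By \eqref{eq:triple}, this quantity is at most $1$ on $K$. So $M=\E(H-B)$ is positive semidefinite, and $z^\top Mz\le1$ on $K$.

Let $E$ be the span of the eigenvectors of $M$ with eigenvalue below $1/4$. Every $z\in K$ has $|z_{E^\perp}|\le2$. Every unit vector $u\in E$ has $u^\top(\E B)u\ge\frac12-\frac14$. Therefore $\dim E\le4\tr\E B=r^{\Oh(1)}$.

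\medskip\noindent\textbf{Sampling.} Apply Fact~\ref{fact:chernoff} to the compression of $H$ to $E$. We get $\Oh(\log r)$ admissible triples whose matrices $H$ have an average $H'$ with $u^\top H'u\ge|u|^2/4$ for $u\in E$. Let $L'$ be the intersection of their subspaces $L$, which has codimension $\Oh(r\log^2r)$. Put $|z|'=(z^\top H'z)^{1/2}\le|z|$. For $z\in K\cap L'$, \eqref{eq:triple} gives $|z|'\le1$, and so
\[
\tfrac12|z_E|\le|z_E|'\le|z|'+|z_{E^\perp}|'\le3 .
\]
Hence $|z|\le8$. In the original coordinates this says $zz^\top\preceq64\bar\Sigma$, and therefore $\|z\|_\infty^2\le128\delta^2$, as required.

Finally, if $\beta>1$, then the bound applies to every $\gamma\in(1,\beta)$ and yields $\alpha\ge\beta-\frac12$.
\end{proof}

\end{document}
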